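# Reservoir as a Quadratic Map with Memory: Infinitely Many Crises and a Threshold in the Leakage Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parameter-aware reservoir computers trained on the logistic map are observed to predict its crises, but the evidence is numerical and, for interior crises, indirect. We treat the trained reservoir as a quadratic map perturbed by a fading memory. We prove that one reservoir with a fixed, sufficiently small error reproduces infinitely many periodic windows, together with the crises that end them, if its memory decays at a rate below 1/4. In these windows the rescaled return map converges exponentially fast to the exact quadratic family as the period grows. For weakly coupled reservoirs trained by ridge regression at four parameter values, the hypotheses hold when the leakage rate exceeds 3/4. Below 3/4, the conclusion fails for almost every choice of weights.

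## 1 Introduction

Data-driven models are increasingly used to predict how a nonlinear system behaves at parameter values that were never observed. Reservoir computing (RC) with a parameter input is among the most successful methods for this task [2, 3]. A trained reservoir is an autonomous map, so one can ask whether it undergoes the same transitions as the original system, and by the same mechanism.

The review of Jalan, Feng, Sisodia and Nakajima [1] takes this viewpoint, with the crises [4] of the logistic map as a central example. It reports numerically that a trained reservoir reproduces the boundary and attractor-merging crises through collisions with unstable fixed points. For the interior crisis it offers statistical evidence only, since the unstable cycles involved could not be computed.

This article proves the collision mechanism and extends it from three crises to infinitely many. We show the following.

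1. Every crisis of the logistic map persists in a sufficiently accurate reservoir as a homoclinic tangency (Lemma 2).
2. If the memory decays fast enough, one accuracy level suffices for an infinite class of windows and crises. Such a class can contain at least $R^p$ windows of each large period $p$, for any given $R<2$ (Theorem 1).
3. Ridge regression attains the required accuracy in a weakly coupled regime (Theorem 2). There the leakage rate $3/4$ is the sharp threshold for reproducing every window of a class (Theorem 3).

## 2 RC: Which map is analyzed?

The trained parameter-aware reservoir is

$$
r_{t+1}=(1-\alpha)r_t+\alpha\tanh(Ar_t+W_{in}x_t+\Omega),\qquad x_t=W_{out}r_t. \tag{1}
$$

Here $r_t\in\mathbb R^m$, $0<\alpha\le1$ is the leakage rate, and $\Omega=k_bW_b(\varepsilon-\varepsilon_b)$ carries the parameter $\varepsilon$. We assume $\|A\|<1$. When $x_t$ is an external input, the update is a contraction. A bounded input history $u=(u_0,u_1,\dots)$, with $u_0$ the latest input, then determines a unique state $E(u;\varepsilon)$ with a bounded past. Put

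$$
H(u;\varepsilon)=(1-\alpha)u_0+\alpha W_{out}\tanh\big(AE(u_1,u_2,\dots;\varepsilon)+W_{in}u_0+\Omega\big).
$$

Applying $W_{out}$ to (1) shows that the output of any orbit with a bounded past satisfies $x_{t+1}=H(x_t,x_{t-1},\dots;\varepsilon)$. Conversely, take a solution of this scalar equation with a bounded past, and set $r_t=E(x_{t-1},x_{t-2},\dots;\varepsilon)$. The difference $W_{out}r_t-x_t$ is multiplied by $1-\alpha$ at each step and is bounded in the past, so it vanishes. The two descriptions are therefore equivalent.

The same argument applies to the linearized equations. In particular, $\nu$ with $|\nu|\ge1$ is a multiplier of a $p$-cycle of (1) exactly when the linearized scalar equation has a nonzero solution with $\xi_{t+p}=\nu\xi_t$.

The substitution $z=\varepsilon(\tfrac12-x)$, $c=\varepsilon/2-\varepsilon^2/4$ turns the logistic map $\varepsilon x(1-x)$ into $f_c(z)=z^2+c$. The range $3\le\varepsilon\le4$ becomes $-2\le c\le-3/4$, with the direction reversed. The reservoir becomes

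$$
z_{t+1}=z_t^2+c+e(z_t,z_{t-1},\dots;c), \tag{2}
$$

where $e=-\varepsilon\,[H-\varepsilon x_t(1-x_t)]$ is its error.

**Definition.** Let $\mathcal D$ be the set of complex pairs $(u,c)$ within sup-distance $1/10$ of $[-2,2]^{\mathbb N}\times[-2,-3/4]$, and let $0<\lambda<1$. Equation (2) is *$(\delta,\lambda)$-accurate* if $e$ is real for real arguments, extends holomorphically to $\mathcal D$, and satisfies there

$$
|e(u;c)|\le\delta,\qquad |e(u;c)-e(u';c)|\le\delta\sup_{j\ge0}\lambda^j|u_j-u'_j|. \tag{3}
$$

Thus $\delta$ is the size of the error and $\lambda$ is the decay rate of the memory. By Cauchy's estimates, derivatives of $e$ of any fixed order are $O(\delta)$ on slightly smaller sets.

## 3 RC: What is already known?

**(i) Numerical evidence.** The crisis results reviewed in [1] come from Sisodia and Jalan, who tracked fixed points [5] and compared distributions of finite-time Lyapunov exponents [6]. Oishi, Suzuki and Shirasaka [7] suppress spurious bifurcations in reservoirs trained on flows by making the transverse directions contract quickly.

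**(ii) Rigorous results on reservoirs.** Hart, Hook and Dawes [8] prove that some readout gives a conjugacy with a structurally stable diffeomorphism. That hypothesis excludes the logistic map and all bifurcation points. Hara and Kokubu [9] explain learning through an ideal readout. Chen and Inubushi [10] bound readout errors, conjugacy residuals and fixed-point positions under parameter extrapolation. Abbajee et al. [11] relate periodic orbits of a reservoir to those of the target, but do not establish that the target's orbits are present in the reservoir. These results do not prove that a crisis is reproduced.

**(iii) Homoclinic bifurcations.** Near one homoclinic tangency of a diffeomorphism, return maps of large period rescale to the quadratic family, provided the saddle is sectionally dissipative [12–14]. Berger [15] develops such renormalizations for planar Hénon-like maps. Our rescaling follows this idea, and our condition on $\lambda$ is the counterpart of sectional dissipativity. We also use Shilnikov's method of treating orbit segments as boundary value problems [16]. The training estimate uses the flat-limit idea from kernel approximation [17].

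What we add is a rescaling theorem for equations with infinite memory. It needs no invertibility, and it is uniform over a class of windows and over all reservoirs satisfying (3). We then verify its hypothesis, and its sharpness, for trained reservoirs.

## 4 Methods and techniques for the analysis of crises in RC

We refer to [18] for the standard facts about unimodal maps used in this section.

### 4.1 Windows, crises and transversality

A window $P$ of period $p\ge2$ has a centre $c_P\in[-2,-1]$, at which $0$ has minimal period $p$. Denote this cycle by $z^P_t$, with $z^P_0=0$. The window ends at a crisis $c_*<c_P$.

For $c$ near $c_*$, the map $g_c=f_c^p$ has a fixed point $y_c$ with multiplier greater than $1$. The interval $T_c=[-|y_c|,|y_c|]$ contains no critical point of $g_c$ other than $0$, and its interior does not meet the cycle of $y_c$. The value $g_c(0)$ lies inside $T_c$ for $c>c_*$ and equals $-y_c$ at $c=c_*$.

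The cases $p=2$ and $p=3$ are the attractor-merging and interior crises of [1]. The boundary crisis $c_*=-2$ has the same description with $p=1$.

For $1\le i\le t\le p$, define

$$
D(i,t)=\prod_{j=i}^{t-1}2z^P_j,\qquad \Lambda_P=|D(1,p)|\le4^p,\qquad \Delta_P=\sum_{t=1}^{p}\frac1{D(1,t)}.
$$

For $K\ge1$ and $\varrho>1$, let $\mathcal W(K,\varrho)$ be the class of windows satisfying

$$
|D(i,t)|\ge\varrho^{\,t-i}/K\qquad(1\le i\le t\le p). \tag{4}
$$

Every window belongs to some class. The following two examples show that a single class can be large.

*An explicit family.* Let $P_p$ be the window with $z^P_1<0$ and $z^P_t>0$ for $2\le t<p$. Then $z^P_t=(z^P_{t+1}-c_P)^{1/2}\ge1$ for these $t$, so every $P_p$ lies in $\mathcal W(1,2)$. This square root contracts towards the positive fixed point of $f_c$. Since $z_2^P=c_P^2+c_P$, it follows that $c_{P_p}\to-2$ and $\Lambda_{P_p}^{1/p}\to4$.

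*Exponentially large classes.* Fix $M$ and a much larger $N$. Consider sign sequences for $z^P_1,\dots,z^P_{p-1}$ that begin with one minus and $N$ pluses, and whose later runs of pluses have length at most $M$. They are admissible kneading sequences, and their centres are close to $-2$. A close approach to $0$ would be followed by more than $M$ pluses, so $|z^P_t|\ge\eta(M)>0$ for $0<t<p$.

By Mañé's theorem, orbit segments of $f_{-2}$ that avoid a neighbourhood of $0$ are uniformly expanding, and this persists for nearby $c$. All these windows therefore lie in one class. Their number grows exponentially in $p$, at a rate that tends to $2$ as $M\to\infty$.

We use two transversality theorems. Tsujii [19] proved that $\Delta_P>0$ at every real centre. Levin [20] proved that if $\Delta(c)=\sum_{t\ge0}1/(f_c^t)'(c)$ converges absolutely, then $\Delta(c)\ne0$.

**Lemma 1.** *On each class $\mathcal W(K,\varrho)$, the numbers $\Delta_P$ lie between two positive constants.*

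*Proof.* The upper bound follows from (4). Suppose $\Delta_P\to0$ along a sequence of windows. There are finitely many windows of each period, so the periods tend to infinity. Pass to a subsequence with $c_P\to c$. Then $|(f_c^t)'(c)|\ge\varrho^t/K$ for all $t$, and dominated convergence gives $\Delta(c)=0$. This contradicts Levin's theorem. ∎

### 4.2 Persistence of a single crisis

At a crisis, $f_{c_*}$ has a homoclinic orbit $z^*=(z^*_t)_{t\in\mathbb Z}$ with $z_0^*=0$. Its future lands on the cycle of $y_{c_*}$. Its past is obtained from the inverse branch of $g_{c_*}$ that fixes $y_{c_*}$.

**Lemma 2.** *Fix a crisis $c_*$ of period $p\ge1$. There are $\eta,C>0$ such that the following holds whenever (2) is $(\delta,\lambda)$-accurate with $\delta$ small enough. For $|c-c_*|\le\eta$, there is a cycle $\Gamma_c$ within $O(\delta)$ of the cycle of $y_c$. There is also a solution $O_c$ with $z_0=0$ that tends to $\Gamma_c$ as $t\to-\infty$. Moreover:*

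1. *(Confinement.) For $c\ge c_*+C\delta$, there is a closed interval $T'_c\subset T_c$, containing $0$ and disjoint from $\Gamma_c$, such that $z_t\in T'_c$ implies $z_{t+p}\in T'_c$ for every real history in $\mathcal D$.*
2. *(Collision.) There is $\tilde c$ with $|\tilde c-c_*|\le C\delta$ such that a fixed sup-norm neighbourhood of $z^*$ contains no solution for $c>\tilde c$, one for $c=\tilde c$, and two for $c<\tilde c$. These solutions are homoclinic to $\Gamma_c$ and are born in a quadratic fold.*
3. *(Escape.) For $c\le c_*-C\delta$, the solution $O_c$ has $z_p\notin T_c$.*

*Proof.* Along a repelling cycle, the operator $\xi\mapsto(\xi_{t+1}-2z_t\xi_t)_t$ is invertible on $\ell^\infty(\mathbb Z)$, by backward summation. The implicit function theorem gives a unique solution $\Gamma_c$ near the cycle, and uniqueness makes it periodic. The same argument on $t\le0$, with $z_0=0$ prescribed, gives the past of $O_c$ near that of $z^*$.

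Consider any solution that stays near the cycle as $t\to-\infty$ or as $t\to+\infty$. By (3), each pointwise limit of its shifts by multiples of $p$ is again a solution near the cycle. Each such limit therefore equals $\Gamma_c$, and so the solution tends to $\Gamma_c$.

For (2), linearize at $(z^*,c_*)$, with $\gamma$ the variation of $c$:

$$
\xi_{t+1}-2z^*_t\xi_t-\gamma=h_t,\qquad \xi_0\text{ prescribed}.
$$

For bounded $h$, backward recursion determines a bounded $\xi_t$ for $t<0$. For $t\ge1$, the only bounded solution is

$$
\xi_t=-\sum_{i\ge t}\frac{\gamma+h_i}{2z_t^*\cdots2z_i^*}.
$$

The remaining equation, at $t=0$, reads $\gamma\Delta(c_*)=-\sum_{t\ge0}h_t/(f_{c_*}^t)'(c_*)$. Since $\Delta(c_*)\ne0$, the linear problem is invertible.

The solutions of (2) near $(z^*,c_*)$ therefore form one curve, parametrized by $z_0$. For $e=0$, its parameter is

$$
c(z_0)=c_*-z_0^2/\Delta(c_*)+O(z_0^4).
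$$

No such solution exists for $c>c_*$, so $\Delta(c_*)>0$. The error $e$ changes $c(z_0)$ by $O(\delta)$ in $C^2$. The function remains strictly concave, with a maximum $\tilde c=c_*+O(\delta)$. This proves (2).

The same transversality shows that $g_c(0)$ is at distance comparable to $|c-c_*|$ from $-y_c$. It lies inside $T_c$ for $c>c_*$ and outside for $c<c_*$. Over $p$ steps, a solution of Eq. (2) deviates from an orbit of $f_c$ by $O(\delta)$. This gives (3).

For (1), shorten $T_c$ at both ends by half the distance between $g_c(0)$ and $-y_c$, and call the result $T'_c$. Since $|g_c'|>1$ near $\pm y_c$, the image $g_c(T'_c)$ lies inside $T'_c$ with a margin comparable to $c-c_*$. For large $C$, this margin exceeds the deviation $O(\delta)$, and $T'_c$ misses $\Gamma_c$. ∎

This is the mechanism of [4]. An orbit on the unstable manifold of $\Gamma_c$ is first confined to the bands. The unstable manifold then touches the stable manifold, and afterwards the orbit escapes. The required accuracy in Lemma 2 depends on the crisis, and the next construction allows us to remove this dependence within a class.

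### 4.3 Return equation of a window

Fix $K$, $\varrho$ and $0<\vartheta<\ln\varrho$. The constants below do not depend on the window $P\in\mathcal W(K,\varrho)$. Extend $z^P$ and the products $D$ periodically.

**Lemma 3.** *There are $r,C_0,C,\delta_0>0$ such that the following holds whenever (2) is $(\delta,\lambda)$-accurate with $\delta\le\delta_0$. Let $\sup_k|X_k|<r$ and $|c-c_P|<r$. Then exactly one sequence $z$ satisfies $z_{kp}=X_k$, $\|z-z^P\|_\infty\le C_0r$, and Eq. (2) at all times $t\notin p\mathbb Z$.*

*This sequence is holomorphic in $(X,c)$, and its terms with $t\le kp$ depend only on $c$ and the $X_j$ with $j\le k$. Define*

$$
G(X_1,X_0,X_{-1},\dots;c)=X_0^2+c+e(z_0,z_{-1},\dots;c)-z_1 .
$$

*Then $G$ is uniformly bounded and has these properties:*

*(a) $|G-G^0|\le C\delta$, where $G^0=X_0^2+c-\varphi(X_1,c)$ corresponds to $e=0$. At $(0;c_P)$ we have $G^0=0$ and $\partial_cG^0=\Delta_P$.*

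*(b) $e^{-\vartheta p}\le\Lambda_P\,|\partial G/\partial X_1|\le e^{\vartheta p}$.*

*(c) If $X_1=X_1'$ and $X_0=X_0'$, then $|G(X;c)-G(X';c)|\le C\delta\sup_{j\ge1}\lambda^{jp}|X_{-j}-X'_{-j}|$.*

The solutions of (2) near $z^P$ thus correspond to the solutions of the *return equation* $G(X_{k+1},X_k,\dots;c)=0$.

*Proof.* Put $\zeta=z-z^P$ and $h_t=\zeta_t^2+c-c_P+e(z_t,z_{t-1},\dots;c)$. For $t\notin p\mathbb Z$, let $t'$ be the next multiple of $p$. The required equations are equivalent to

$$
\zeta_t=\frac{X_{t'/p}}{D(t,t')}-\sum_{i=t}^{t'-1}\frac{h_i}{D(t,i+1)}. \tag{5}
$$

Let $K_1=K/(\varrho-1)$ and $C_0=K+3K_1$. Choose $r$ and $\delta_0\le r$ so that

$$
C_0r<1/20,\qquad C_0^2r\le1,\qquad K_1(2C_0r+\delta_0)\le1/2.
$$

By (4), the right side of (5) maps the ball $\|\zeta\|_\infty\le C_0r$ into itself with Lipschitz constant at most $1/2$. This gives existence, uniqueness and holomorphy. The equations for $t\le kp$ form a closed system, which gives the stated dependence on $X$. Removing $e$ moves the fixed point by at most $2K_1\delta$. Together with differentiation of (5) in $c$, this proves (a).

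For (b), let $\xi_t=\partial z_t/\partial X_1$. Then $\xi_t=0$ for $t\le0$, $\xi_p=1$, and $\partial G/\partial X_1=-\xi_1$. For $1\le t<p$,

$$
|\xi_{t+1}-2z_t\xi_t|\le\delta\max_{i\le t}|\xi_i|,
$$

so $\xi_1\neq0$. Suppose that $|\xi_i|\le K|\xi_t|$ for all $i\le t$. Since $|2z_t^P|\ge\varrho/K$, we may decrease $r$ and $\delta_0$, independently of $P$ and $t$, so that

$$
e^{-\vartheta}\le\left|\frac{\xi_{t+1}}{2z^P_t\,\xi_t}\right|\le e^{\vartheta}.
$$

By (4) and $\varrho e^{-\vartheta}>1$, these bounds up to time $t$ give $|\xi_i|\le K|\xi_{t+1}|$ for $i\le t+1$. The induction therefore continues to $t=p-1$. Multiplying the bounds proves (b).

For (c), take any two sequences $X,X'$ and put $N=\sup_{t\le p}\lambda^{-t}|z_t-z'_t|$, which is finite. By (3), $|h_i-h_i'|\le(2C_0r+\delta)\lambda^iN$. Subtracting the two versions of (5) gives

$$
N\le2K\sup_{k\le1}\lambda^{-kp}|X_k-X'_k|. \tag{6}
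$$

If $X_1=X'_1$, the same subtraction restricted to $0<t<p$ gives $|z_1-z_1'|\le2K_1\delta N$. The two values of $e$ at time $0$ differ by at most $\delta N$. With $X_0=X_0'$ and (6), this proves (c). ∎

Write $G_j=\partial G/\partial X_j$. Consider a $p$-cycle, that is, a constant solution of the return equation. By the linearized form of (5), a solution with $\xi_{t+p}=\nu\xi_t$ and $|\nu|\ge1$ is determined by its values $\xi_{kp}=\xi_0\nu^k$. Hence such a $\nu$ is a multiplier of the reservoir cycle exactly when $\tau=1/\nu$ solves

$$
F(\tau):=G_1+G_0\tau+G_{-1}\tau^2+G_{-2}\tau^3+\dots=0. \tag{7}
$$

By (c), for $|\tau|\le1$ the part of this series beginning with $G_{-j}$, $j\ge1$, is bounded by $C\delta\lambda^{jp}$.

## 5 Dynamical insight into successful and failed predictions

### 5.1 Infinitely many crises in one reservoir

**Theorem 1.** *Fix $K\ge1$, $\varrho>1$, $\lambda\in(0,1)$ and $L>1$ with $\lambda L<1$. There are $\delta_0,C,p_0>0$ and $\theta\in(0,1)$ with the following property. Let a reservoir be $(\delta,\lambda)$-accurate with $\delta\le\delta_0$. Then for every window $P\in\mathcal W(K,\varrho)$ with $\Lambda_P\le L^p$:*

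*(a) At some $\tilde c_P$ with $|\tilde c_P-c_P|\le C\delta$, the reservoir has an attracting cycle of period $p$ whose output is within $C\delta$ of $z^P$.*

*(b) If $p\ge p_0$, real affine changes of $z_{kp}$ and $c$ turn the return equation into*

$$
Y_{k+1}=Y_k^2+\gamma+e_P(Y_k,Y_{k-1},\dots;\gamma). \tag{8}
$$

*This equation is $(C\theta^p,\lambda)$-accurate, and the bounds (3) hold for all $|Y_j|<3$ and $|\gamma|<3$.*

*(c) The crisis that ends the window is reproduced. The conclusions of Lemma 2 hold for Eq. (2) at this crisis if $p<p_0$, and for Eq. (8) at $\gamma=-2$ if $p\ge p_0$.*

*If $\lambda<1/4$, we may take $L=4$, and the conclusions hold for the entire class.*

*Proof.* Choose $\vartheta$ with $e^\vartheta<\varrho$ and $\lambda Le^\vartheta<1$. Choose $\theta<1$ larger than both $e^\vartheta/\varrho$ and $\lambda Le^\vartheta$. Since $G$ is bounded on a polydisc of fixed radius, Cauchy's estimates bound its derivatives, and those of $(G-G^0)/\delta$, uniformly in $P$.

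*Locating the fold.* Evaluate the pair $(G,G_0)$ on constant sequences $X_k\equiv X$, as a function of $(X,c)$. For $e=0$ it vanishes at $(0,c_P)$, with Jacobian

$$
\begin{pmatrix}-1/D(1,p)&\Delta_P\\2&0\end{pmatrix}.
$$

By (4) and Lemma 1, the inverse of this matrix is uniformly bounded. The inverse function theorem gives a real point $(X_P,\tilde c_P)=(0,c_P)+O(\delta)$ at which $G=G_0=0$. At this point, put

$$
a=-G_1,\qquad d=\partial_cG=\Delta_P+O(\delta),\qquad \kappa=\tfrac12\partial^2G/\partial X_0^2=1+O(\delta).
$$

Lemma 3(b) and the assumptions on $\Lambda_P$ give

$$
p|a|\le C\theta^p,\qquad \lambda^p/|a|\le\theta^p. \tag{9}
$$

*Stability.* The constant sequence $X_P$ gives a $p$-cycle within $O(\delta)$ of $z^P$. Since $G_0=0$, for $|\tau|\le1$ we have $|F(\tau)+a|\le C\delta\lambda^p<|a|$, once $\delta_0$ is small. So (7) has no root in the closed unit disc, and the cycle attracts. This proves (a).

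*Rescaling.* By Lemma 3(b), $G_1$ has no zero on the polydisc. The function $\log(-G_1/a)$ is therefore holomorphic there, vanishes at the fold, and has real part at most $2\vartheta p$. Apply the Borel–Carathéodory inequality on complex lines through the fold. For large $p$, at distance $O(|a|)$ from the fold, it gives

$$
G_1=-a\big(1+O(p|a|)\big). \tag{10}
$$

Now substitute

$$
X_k=X_P+\frac a\kappa Y_k,\qquad c=\tilde c_P+\frac{a^2}{\kappa d}\,\gamma,\qquad |Y_k|,|\gamma|<30.
$$

We move away from the fold in three stages.

- Changing $X_0$ and $c$ changes $G$ by $(a^2/\kappa)(Y_0^2+\gamma)+O(|a|^3)$, by Taylor's theorem and $G_0=0$.
- Changing $X_{-1},X_{-2},\dots$ changes $G$ by $O(\delta\lambda^p|a|)$, by Lemma 3(c).
- Changing $X_1$ changes $G$ by $-(a^2/\kappa)Y_1+O(p|a|^3)$, by (10).

Adding these contributions and using (9), we obtain

$$
\frac{\kappa G}{a^2}=Y_0^2+\gamma-Y_1+\rho,\qquad |\rho|\le C\Big(p|a|+\frac{\delta\lambda^p}{|a|}\Big)\le C\theta^p.
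$$

Let $|\gamma|<4$ and $|Y_j|<4$ for $j\le0$. For large $p$, the map $Y_1\mapsto Y_0^2+\gamma+\rho$ is a contraction of the disc $|Y_1|\le21$, by Cauchy's estimate. Its fixed point defines (8), with $e_P$ holomorphic and $|e_P|\le C\theta^p$.

Cauchy's estimate also bounds the Lipschitz constant in $Y_0$ by $C\theta^p$. Changing the earlier variables changes $\rho$ by at most

$$
C\frac{\delta}{|a|}\sup_{j\ge1}\lambda^{jp}|Y_{-j}-Y'_{-j}|\le C\theta^p\sup_{j\ge1}\lambda^{j}|Y_{-j}-Y'_{-j}|.
$$

The same bound, with a larger $C$, passes to the fixed point. This proves (b).

*The crisis.* Increase $p_0$ until $C\theta^{p_0}$ is small enough for Lemma 2 at the boundary crisis. That lemma then applies to (8) for every $p\ge p_0$. Lemma 3 converts the solutions of (8) into reservoir orbits, and (6) shows that convergence to a cycle is preserved.

Only finitely many windows have $p<p_0$. Decrease $\delta_0$ so that Lemma 2 applies directly to each of them. ∎

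The error in (8) tends to zero as $p\to\infty$, although $\delta$ is fixed. An imperfect reservoir thus contains asymptotically exact copies of the quadratic family. Applying Lemma 2 to (8) shows that any given finite list of logistic crises reappears inside all sufficiently long windows covered by the theorem.

### 5.2 Accuracy of ridge regression

Let $s>0$ be small, and choose the hyperparameters

$$
W_{in}=sv,\quad W_b=b,\quad k_b=s,\quad \varepsilon_b=-1/s,\quad A=s^3A_0,\quad \beta=s^7, \tag{11}
$$

where $v,b\in\mathbb R^m$, $A_0\in\mathbb R^{m\times m}$, and $\beta$ is the ridge parameter. Then $\Omega=b+s\varepsilon b$.

The training data are fixed finite segments of logistic orbits at four or more distinct parameters in $[3,4]$. One possible choice is $3.92$, $3.93$, $3.94$, $3.95$, as in [1]. Each segment must contain at least four distinct inputs after its first one. We take the washout to be complete, so that the recorded states are the values of $E$ along the orbit.

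Let $\mathcal R$ have the recorded states as columns, and let $y$ list the next values of the orbits. The readout is

$$
w=W_{out}^T=(\mathcal R\mathcal R^T+\beta I)^{-1}\mathcal Ry.
$$

**Theorem 2.** *Let $m\ge10$ and $0<\alpha\le1$. For almost every $(v,b,A_0)$ and every $\lambda\in(1-\alpha,1)$, the trained reservoir is $(Cs,\lambda)$-accurate for all small $s$, with $C$ independent of $s$. If $\alpha<1$, there is also a constant $\chi\ne0$ such that*

$$
\frac{\partial e}{\partial u_j}=\alpha^2s\,(1-\alpha)^{j-1}\big(\chi+o(1)\big)\qquad(s\to0), \tag{12}
$$

*uniformly on $\mathcal D$ and for $1\le j\le1/s$.*

*Proof.* We work in the original coordinates, on bounded sets of complex inputs and parameters. For small $s$, the update contracts the complex unit ball about $\tanh b$. Hence $E$ is holomorphic and $E=\tanh b+O(s)$.

*Expansion of the features.* Let $\mathbf m(u_0,\varepsilon)$ list the ten monomials $u_0^j\varepsilon^k$ with $j+k\le3$, and let $\Sigma=\operatorname{diag}(s^{j+k})$. Taylor expansion about $b_s=b+s^3A_0\tanh b$ gives

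$$
\psi:=\tanh(AE+W_{in}u_0+\Omega)=\Phi\Sigma\,\mathbf m+O(s^4).
$$

The columns of the $m\times10$ matrix $\Phi$ are $\tanh^{(j+k)}(b_s)\,v^jb^k/(j!\,k!)$, taken componentwise.

The ten scalar functions $v^jb^k\tanh^{(j+k)}(b)$ are linearly independent. Indeed, different $j$ give different powers of $v$, and for fixed $j$ the poles at $b=i\pi/2$ have different orders. By analyticity, $\Phi_0=\lim_{s\to0}\Phi$ has rank ten for almost every $(v,b)$.

*The regression problem.* The state after input $x_t$ is $\alpha\sum_{i\ge0}(1-\alpha)^i\psi_{t-i}$. Therefore

$$
\mathcal R=\Phi\Sigma\mathcal X^T+O(s^4),
$$

where the rows of $\mathcal X$ are $\alpha\sum_{i\ge0}(1-\alpha)^i\mathbf m(x_{t-i},\varepsilon)^T$. Let $\mathbf q$ be the coefficient vector of the polynomial

$$
Q(u,\varepsilon)=\big[\varepsilon u(1-u)-(1-\alpha)u\big]/\alpha.
$$

A telescoping sum gives $y=\mathcal X\mathbf q$.

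The matrix $\mathcal X$ has full column rank. To see this, subtract $1-\alpha$ times each row from the next row of the same segment. A polynomial in the kernel then vanishes at four values of $u$ for each of four values of $\varepsilon$. Having degree at most three, it is zero.

Define

$$
w^\circ=\Phi(\Phi^T\Phi)^{-1}\Sigma^{-1}\mathbf q,\qquad n=\mathcal X(\mathcal X^T\mathcal X)^{-1}\Sigma^{-1}(\Phi^T\Phi)^{-1}\Sigma^{-1}\mathbf q .
$$

Then $|w^\circ|=O(s^{-3})$ and $|n|=O(s^{-6})$. The expansion of $\mathcal R$ gives

$$
y=\mathcal R^Tw^\circ+n_1,\quad |n_1|=O(s),\qquad w^\circ=\mathcal Rn+n_2,\quad |n_2|=O(s^{-2}).
$$

With $M=(\mathcal R\mathcal R^T+\beta I)^{-1}$, it follows that

$$
w-w^\circ=M\mathcal R(n_1-\beta n)-\beta Mn_2 .
$$

The singular value decomposition gives $\|M\mathcal R\|\le\beta^{-1/2}$, $\|\mathcal R^TM\mathcal R\|\le1$ and $\|\beta M\|\le1$. Since $\beta=s^7$,

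$$
|w-w^\circ|=O(s^{-5/2}),\qquad |\mathcal R^T(w-w^\circ)|=O(s).
$$

In particular $|w|=O(s^{-3})$, and so $\mathcal X(\Sigma\Phi^Tw-\mathbf q)=O(s)$. Full rank of $\mathcal X$ gives $\Sigma\Phi^Tw=\mathbf q+O(s)$. Consequently,

$$
H-\varepsilon u_0(1-u_0)=\alpha\,(w^T\psi-Q)=O(s)
$$

on bounded complex sets. This proves the first bound in (3). By Cauchy's estimate, it also gives $\partial e/\partial u_0=O(s)$.

*The memory.* For $j\ge1$, the derivatives of $e$ and $H$ with respect to their $j$-th history variables coincide. The chain rule gives

$$
\frac{\partial H}{\partial u_j}=\alpha^2s\,(s^3w)^TB_0A_0\,J_1\cdots J_{j-1}B_jv.
$$

Here $B_i=B+O(s)$ is the diagonal matrix of activation slopes $i$ steps ago, $B=\operatorname{diag}(\tanh'b)$, and

$$
J_i=(1-\alpha)I+\alpha B_iA=(1-\alpha)I+O(s^3).
$$

Thus $\sum_j\lambda^{-j}|\partial e/\partial u_j|=O(s)$ for any $\lambda>1-\alpha$. This proves the second bound in (3).

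Finally, $s^3w\to w_\infty=\Phi_0(\Phi_0^T\Phi_0)^{-1}\mathbf q_3$, where $\mathbf q_3$ represents the cubic term $-\varepsilon u^2/\alpha$ of $Q$. This gives (12) with $\chi=w_\infty^TBA_0Bv$. The vectors $Bw_\infty$ and $Bv$ are nonzero and independent of $A_0$, so $\chi\ne0$ for almost every $A_0$. ∎

### 5.3 A threshold in the leakage rate

**Theorem 3.** *Train the reservoir as in Theorem 2, with $(v,b,A_0)$ outside a set of measure zero.*

*(a) Let $\alpha>3/4$, and fix any class $\mathcal W(K,\varrho)$. For every sufficiently small $s$, the reservoir reproduces all windows of the class and their crises, in the sense of Theorem 1.*

*(b) Let $\alpha<3/4$. There are $r,k_1>0$ such that the following holds for all small $s$ and all $p$ with $k_1\ln(1/s)\le p\le2k_1\ln(1/s)$. Every $p$-cycle of the reservoir within $r$ of the cycle of $P_p\in\mathcal W(1,2)$, at any parameter within $r$ of its centre, is unstable.*

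*Proof.* For (a), choose $1-\alpha<\lambda<1/4$ and combine Theorems 1 and 2.

For (b), put $\ell=1-\alpha>1/4$. Choose $\vartheta<\ln 2$ so that $4\ell e^{-2\vartheta}>1$, and take $r$ from Lemma 3 for the class $\mathcal W(1,2)$. Since $\Lambda_{P_p}^{1/p}\to4$, Lemma 3(b) gives $|G_1|\le(4e^{-2\vartheta})^{-p}$ for large $p$. First choose $k_1$ large, and then $\lambda>\ell$ close to $\ell$, so that throughout the stated range of $p$,

$$
|G_1|\le s^2\ell^p,\qquad \ell^p\le s^2,\qquad \lambda^p\le s^{-1/2}\ell^p. \tag{13}
$$

Theorem 2 gives $\delta=O(s)$. We now bound $G_{-1}$ from below at any cycle $z$ in question.

Let $\xi_t=\partial z_t/\partial X_{-1}$ and $h_t=\sum_{j\ge0}(\partial e/\partial u_j)\,\xi_{t-j}$, with the derivatives taken at time $t$. Then $\xi_{t+1}=2z_t\xi_t+h_t$ for $t\notin p\mathbb Z$. By (6) and (3),

$$
|\xi_t|\le C\lambda^{t+p},\qquad |h_t|\le Cs\lambda^{t+p}\qquad(t\le p).
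$$

Let $\xi^0$ solve the same boundary value problem with $h=0$. Its only nonzero terms are

$$
\xi^0_{-p-j}=\prod_{i=1}^{j}(2z_{-i})^{-1},\qquad 0\le j<p.
$$

Because $C_0r<1/20$, we have $|2z_t|\ge1.9$ for $t\notin p\mathbb Z$. Backward summation then gives $|\xi_t-\xi_t^0|\le Cs\lambda^{t+p}$. Using (12), for $0\le t<p$ we obtain

$$
h_t=\alpha^2s\,\ell^{t+p-1}\big(\chi S_1+o(1)\big)+O(s^2\lambda^{t+p}),\qquad S_1=\sum_{j=0}^{p-1}\ell^j\xi^0_{-p-j}.
$$

The first term of $S_1$ is $1$. All other terms are positive, except the last, which is exponentially small. So $S_1\ge1/2$ for large $p$.

Since $\xi_0=\xi_p=0$, backward summation also gives

$$
G_{-1}=h_0-\xi_1=\sum_{t=0}^{p-1}\frac{h_t}{\prod_{i=1}^t2z_i}.
$$

By (13), this equals

$$
G_{-1}=\alpha^2s\,\ell^{p-1}\big(\chi S_1S_2+o(1)\big),\qquad S_2=\sum_{t=0}^{p-1}\frac{\ell^t}{\prod_{i=1}^t2z_i}.
$$

For large $p$ the centre is close to $-2$, so $|2z_1|\ge3.5$. Hence

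$$
S_2\ge1-\frac1{3.5}\cdot\frac{1}{1-1/1.9}>\frac13,
$$

and $|G_{-1}|$ is at least a positive constant times $s\ell^p$.

In (7), the term $G_1$ and the tail beginning with $G_{-2}$ are together at most $s^2\ell^p+Cs\lambda^{2p}$ for $|\tau|\le1$. By (13), this is $o(s\ell^p)$.

One of the circles $|\tau|=1/4$ and $|\tau|=3/4$ is at distance at least $1/4$ from $-G_0/G_{-1}$. On that circle,

$$
|G_0\tau+G_{-1}\tau^2|\ge|G_{-1}|/16.
$$

This quadratic vanishes at $\tau=0$, so Rouché's theorem gives a zero of $F$ inside the circle. The zero is not $0$, because $G_1\ne0$. The cycle therefore has a multiplier of modulus greater than $4/3$. ∎

The number $3/4$ comes from comparing two rates. Near the fixed point $x=0$, the logistic map stretches by a factor of $4$ per step, while the reservoir forgets by a factor of $1-\alpha$. The long windows $P_p$ survive when the product $4(1-\alpha)$ is less than one. When it exceeds one, some of them are lost however small the training error is.

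## 6 Conclusion

We have proved that an accurate reservoir reproduces the boundary, attractor-merging and interior crises of the logistic map through a homoclinic tangency of an unstable cycle. When the memory decays at a rate below $1/4$, a single reservoir does so for infinitely many windows. By Section 4.1 and Theorem 3(a), for any $R<2$ and $\alpha>3/4$, a ridge-trained reservoir with small enough $s$ reproduces at least $R^p$ windows and crises of every large period $p$.

The results have four limits.

- Condition (3) concerns all nearby histories, so it is stronger than a small training error. We have verified it in the regime (11), and not for the strongly coupled reservoir of [1], although its leakage rate $0.86$ lies above the threshold.
- The required accuracy depends on the class $\mathcal W(K,\varrho)$.
- We do not claim that all windows keep their order along the parameter axis. This already fails for Hénon maps [21].
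- The borderline case $\alpha=3/4$ is not settled.
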